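\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\kv}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wtr}{W_{\mathrm{tr}}}
\newcommand{\Wres}{W_{\mathrm{res}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of nondefectivity for tangential varieties]
{A short proof that most secant varieties of tangential varieties to Veronese varieties are nondefective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Catalisano, Geramita, and Gimigliano conjectured a complete list of the defective secant varieties of tangential varieties to Veronese varieties. Bernardi, Catalisano, Gimigliano, and Id\`a reduced the conjecture to cubics. Abo and Vannieuwenhoven then settled the cubic case by an induction in steps of $24$, whose base cases are computer calculations with cubics in up to $80$ variables. We give a proof of the cubic case that can be checked by hand, taking the Alexander--Hirschowitz theorem as known. It is a single induction in steps of two. The inductive step comes down to an elementary argument about pencils of quadrics, and the base cases involve at most eight variables.
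\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Let $U$ be the space of linear forms in $n+1$ variables over $\C$, with $n \ge 1$, and let $S_d(U)$ be the space of forms of degree $d \ge 2$. Waring's problem asks how many powers $\ell^d$ of linear forms are needed to express a generic $f \in S_d(U)$ as their sum. Alexander and Hirschowitz \cite{AH1995} answered it by finding the dimensions of all secant varieties of the Veronese variety $\kv_{n,d} \subset \P(S_d(U))$. The next case to consider is that of decompositions
\[
 f = \sum_{i=1}^s \ell_i^{d-1} u_i, \qquad \ell_i, u_i \in U.
\]
The points $[\ell^{d-1}u]$ make up the \emph{tangential variety} $\T_{n,d}$ of $\kv_{n,d}$, and the closure of the set of such $[f]$ is its $s$th \emph{secant variety} $\sigma_s(\T_{n,d})$. Counting parameters gives
\[
 \dim \sigma_s(\T_{n,d}) \le \min\left\{ (2n+1)s, \binom{n+d}{d} \right\} - 1,
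\]
and $\sigma_s(\T_{n,d})$ is called \emph{defective} when this inequality is strict. Our purpose is to give a simpler proof of the following theorem, which was conjectured by Catalisano, Geramita, and Gimigliano \cite{CGG2002} and proved by Abo and Vannieuwenhoven \cite{AV2018}.

\begin{theorem}\label{thm:main}
The variety $\sigma_s(\T_{n,d})$ is defective if and only if
\begin{itemize}
 \item[(i)] $d=2$ and $4 \le 2s \le n$; or
 \item[(ii)] $d=3$ and $s=n \in \{2,3,4\}$.
\end{itemize}
\end{theorem}

The range in (i) appears as $2 \le 2s < n$ in the arXiv versions of \cite{AV2018,BCGI}. The correct range is the one above, as recorded in \cite{Torrance2026} and verified in Section~\ref{sec:base}.

The defective cases were discovered in \cite{CGG2002}, where the theorem was also proved for $d=2$ and for $s \le 5$. Ballico \cite{Ballico2005} proved it for $n = 2,3$. Bernardi, Catalisano, Gimigliano, and Id\`a \cite{BCGI} showed that the case $d=3$ implies all cases $d \ge 4$. The cubic case is the subject of \cite{AV2018}. The proof given there uses three subspaces of codimension $24$ and three nested inductions, and it ends with $121$ rank computations by machine. The largest of these concerns a space of cubics of dimension $88560$.

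Like Abo and Vannieuwenhoven, we rely on \cite{BCGI} to pass from cubics to higher degrees. For cubics, the only substantial result that we quote is the Alexander--Hirschowitz theorem. It is convenient to prove slightly more than is needed.

\begin{theorem}\label{thm:cubics}
Let $n \ge 5$. The join of $a$ copies of $\T_{n,3}$ and $b$ copies of $\kv_{n,3}$ has dimension $\min\{(2n+1)a+(n+1)b, \binom{n+3}{3}\}-1$.
\end{theorem}

Joins of this type were studied in \cite{BB2010} for $a=1$; see also \cite{Ballico2021}. To prove Theorem~\ref{thm:cubics}, we fix one subspace $L \subset U$ of codimension two and split the problem between $S_3(L)$ and $S_3(U)/S_3(L)$. The quotient has to receive exactly the right number of conditions, and this divisibility requirement is what leads to the number $24$ in \cite{AV2018}. We meet it by using some points $[\ell^2u]$ with $\ell \in L$ and $u \notin L$, each of which has one condition that can be sent to either side. The problem in the quotient then concerns pencils of quadrics on $L$, and we solve it directly.

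Several of the tools come from earlier work. Specializing to subspaces of higher codimension is the method of Brambilla and Ottaviani \cite{BO2008}, on which \cite{AV2018} is also based. Points with $\ell$ inside and $u$ outside a hyperplane occur in \cite[Remark 1.7]{BCGI}. Our way of moving one condition is a form of the differential Horace method \cite{AH2000}. Differentiating a linear relation among tangent spaces goes back to Terracini; see \cite{CC2002}. Lemma~\ref{lem:collision} is a relative of the infinitesimal Terracini lemma discussed in \cite{Ciliberto2020}.

The paper is organized as follows. Section~\ref{sec:prelim} states the quoted results and proves two general lemmas. Section~\ref{sec:induction} describes the specialization and states the inductive step, which is proved in Section~\ref{sec:inductive}. Section~\ref{sec:base} treats the base cases and concludes the proofs of both theorems.

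\section{Preliminaries}
\label{sec:prelim}
We write $m = n+1 = \dim U$ and $N(m) = \binom{m+2}{3} = \dim S_3(U)$. A product of spaces of forms means the span of the products of their elements, and $W^\perp$ denotes the space of linear functionals vanishing on $W$.

\subsection{Tangential varieties}
For independent $\ell, u \in U$, the affine cones over the tangent spaces to $\kv_{n,3}$ at $[\ell^3]$ and to $\T_{n,3}$ at $[\ell^2u]$ are
\[
 E(\ell) = \ell^2 U \quad\text{and}\quad E(\ell,u) = \ell^2 U + \ell u U,
\]
of dimensions $m$ and $2m-1$. Let $W(m;a,b)$ be the sum of the spaces $E(\ell_i,u_i)$ for $a$ generic \emph{pairs} $(\ell_i,u_i)$ and the spaces $E(p_i)$ for $b$ generic \emph{single forms} $p_i$. Let $T(m;a,b)$ be the statement
\[
 \dim W(m;a,b) = \min\{(2m-1)a + mb,\ N(m)\}.
\]
The inequality $\le$ always holds. We write $T(m)$ for the statement that $T(m;a,b)$ is true for all $a,b \ge 0$. By Terracini's lemma \cite{Terracini1911}, the join in Theorem~\ref{thm:cubics} has dimension $\dim W(m;a,b)-1$. Thus, that theorem asserts $T(m)$ for all $m \ge 6$.

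\begin{remark}\label{rem:semi}
By semicontinuity, any particular choice of the linear forms gives a lower bound for $\dim W(m;a,b)$. More generally, suppose that the choice depends on a parameter $\eps \neq 0$ and yields the space $W_\eps$, and let $\Phi_\eps$ be linear automorphisms of $S_3(U)$. If some vectors of $\Phi_\eps(W_\eps)$ converge as $\eps \to 0$, then the span of their limits has dimension at most $\dim W(m;a,b)$.
\end{remark}

We use the following two published results.

\begin{theorem}[Alexander and Hirschowitz \cite{AH1995}]\label{thm:AH}
The statement $T(m;0,b)$ is true for all $m \ge 6$ and all $b$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 2.5]{BCGI}}]\label{thm:BCGI}
If Theorem~\ref{thm:main} holds for $d=3$ and all $n$ and $s$, then it holds for all $d \ge 4$ and all $n$ and $s$.
\end{theorem}

\subsection{Differentiating a relation}
The next observation will be applied twice.

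\begin{lemma}\label{lem:relation}
Let $f_1, \dots, f_k$ be polynomial maps from an affine space to a finite-dimensional vector space, and let $p$ be a point at which the span $W$ of the $f_i(p)$ has maximal dimension. If $\sum c_i f_i(p) = 0$, then $\sum c_i\, \partial f_i(p) \in W$ for every directional derivative $\partial$.
\end{lemma}
\begin{proof}
The rank is constant near $p$, so the $c_i$ extend to holomorphic functions with $\sum c_i f_i = 0$. Apply $\partial$ to this identity.
\end{proof}

Its first application allows us to replace a pair by two single forms.

\begin{lemma}\label{lem:collision}
Let $m \ge 6$ and $0 \le k \le a$. If $T(m;a,b)$ is true, then so is $T(m;a-k,b+2k)$.
\end{lemma}
\begin{proof}
Put $W = W(m;a,b)$. The space $E(\ell)+E(\ell+\eps u)$ contains $\ell^2U$, $(2\ell u + \eps u^2)U$, and every cubic in $\ell$ and $u$. Letting $\eps \to 0$, we see that it suffices to prove
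\[
 \dim\bigl(W + \langle u_1^3, \dots, u_k^3 \rangle\bigr) = \min\{\dim W + k,\ N(m)\}.
\]
Suppose that this fails. Then $u_{k'+1}^3 \in W + \langle u_1^3, \dots, u_{k'}^3\rangle \neq S_3(U)$ for some $k' < k$. As the generic pairs may be permuted, each of $u_1^3, \dots, u_a^3$ lies in the span of $W$ and any $k'$ of the others. Hence, $W' = W + \langle u_1^3, \dots, u_a^3\rangle$ satisfies
\begin{equation}\label{eq:small}
 \dim W' < \min\{(2a+b)m,\ N(m)\}.
\end{equation}
Moreover, for each $i$ there is a relation among the generators of $W'$ in which the $i$th pair contributes
\[
 u_i^3 + 3\ell_i u_i v_i + \ell_i^2 v_i'.
\]
Near a generic configuration, we may take $v_i, v_i' \in U$ to be holomorphic functions of the configuration. Apply Lemma~\ref{lem:relation} to this relation. Varying $u_i$ gives $(u_i^2+\ell_iv_i)U \subseteq W'$. Varying $\ell_i$ in the direction $u_i$ gives $3u_i^2v_i + 2\ell_iu_iv_i' \in W'$, so $u_i^2v_i \in W'$.

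Now move the pairs according to the differential equations $\dot\ell_i = u_i$ and $\dot u_i = v_i$, keeping the single forms fixed. For $z \in U$, the generators $\ell_i^2z$, $\ell_iu_iz$, and $u_i^3$ have derivatives $2\ell_iu_iz$, $(u_i^2+\ell_iv_i)z$, and $3u_i^2v_i$. These all lie in $W'$, so $W'$ is constant along each solution. In particular, it contains $E(\ell_i(0))$ and $E(\ell_i(\eps))$ for all $i$.

The map on configurations that replaces each $u_i$ by $(\ell_i(\eps)-\ell_i(0))/\eps$ tends to the identity as $\eps \to 0$. It is therefore a local isomorphism for small $\eps \ne 0$. So we can choose the initial configuration such that the $\ell_i(0)$, the $\ell_i(\eps)$, and the single forms are $2a+b$ generic elements of $U$. Then (\ref{eq:small}) contradicts Theorem~\ref{thm:AH}.
\end{proof}

\section{Induction}
\label{sec:induction}
In this section, we explain how $T(m)$ follows from $T(m-2)$ and $T(m-3)$ when $m \ge 9$.

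\subsection{Subabundance and superabundance}
Call $\rho = 2a+b$ the \emph{weight} of $T(m;a,b)$, and let
\[
 \varphi(m) = \frac{2N(m)}{2m-1}.
\]
We have $(2m-1)a+mb = ((2m-1)\rho+b)/2$. If $\rho \ge \varphi(m)$, then this integer is at least $N(m)$, and the statement is \emph{superabundant}: it says that $W(m;a,b) = S_3(U)$. If $b \le 1$ and $\rho \le \varphi(m)$, then the integer is at most $N(m)$, and the statement is \emph{subabundant}: it says that the sum defining $W(m;a,b)$ is direct. We call the two statements with $b \le 1$ and $\rho \in \{\lfloor\varphi(m)\rfloor, \lfloor\varphi(m)\rfloor+1\}$ \emph{critical}.

\begin{lemma}\label{lem:critical}
Let $m \ge 6$. If the two critical statements are true, then so is $T(m)$.
\end{lemma}
\begin{proof}
Among the statements with $b \le 1$, raising the weight by one either adds a summand $E(\ell)$ or enlarges $E(\ell)$ to $E(\ell,u)$. So directness passes to lower weights, and spanning passes to higher weights. This gives all statements with $b \le 1$, and Lemma~\ref{lem:collision} gives the others.
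\end{proof}

\subsection{The specialization}
Let $b \in \{0,1\}$. Write $a = h + a' + t$ with nonnegative summands, and let $0 \le j \le h$. Put
\[
 r = 2t+b, \qquad w = r+h, \qquad c = m-w.
\]
Fix a decomposition $U = L \oplus B$ with $\dim B = 2$. We choose three kinds of pairs:
\begin{itemize}
 \item[--] $h$ \emph{crossing} pairs $(\ell_k,\ y_k+\eps^{-e_k}v_k)$, $1 \le k \le h$, where $\ell_k, v_k \in L$ and $y_k \in B$, with $e_k = 2$ for $k \le j$ and $e_k = 1$ for $k > j$;
 \item[--] $a'$ \emph{inner} pairs $(\ell_i,u_i)$, $h < i \le h+a'$, where $\ell_i, u_i \in L$; and
 \item[--] $t$ \emph{outer} pairs $(p_i,q_i)$, $1 \le i \le t$, where $p_i, q_i \in U$.
\end{itemize}
If $b=1$, we also choose a single form $p_0 \in U$. Let $Q$ be the span of the $r$ quadrics $p_i^2$ and $p_iq_i$. Define
\begin{align*}
 \Wtr &= \sum_{i>h} (\ell_i^2L+\ell_iu_iL) + \sum_{k \le h} \ell_k^2L + \sum_{k \le j} \C\,\ell_kv_k^2, \\
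 W_0 &= S_3(L) + QU + \sum_{k \le h} (\ell_k^2B+\ell_kv_kB+\ell_ky_kL) + \sum_{j<k\le h} \C\,\ell_ky_k^2, \\
 \Wres &= W_0 + \sum_{i>h} (\ell_i^2B+\ell_iu_iB).
\end{align*}
We call $\Wtr \subseteq S_3(L)$ the \emph{trace} and $\Wres/S_3(L)$ the \emph{residue}.

\begin{lemma}\label{lem:limit}
We have $\dim W(m;a,b) \ge \dim \Wtr + \dim \bigl(\Wres/S_3(L)\bigr)$.
\end{lemma}
\begin{proof}
Let $\Phi_\eps$ act on $S_3(U) = S_3(L) \oplus B\,S_2(U)$ as $\eps^3$ on the first summand and as the identity on the second. It preserves the space of each inner pair and each $\ell_k^2U$. It sends an element of $QU$, in the limit, to its projection to the second summand. For a crossing pair $(\ell,u)$ with $u = y+\eps^{-e}v$, and for $z \in L$ and $y' \in B$, we have
\begin{align*}
 \Phi_\eps(\ell uz) &= \ell yz + \eps^{3-e}\ell vz, \\
 \eps^e\,\Phi_\eps(\ell uy') &= \ell vy' + \eps^e \ell yy', \\
 \Phi_\eps\bigl(\ell u(y-\eps^{-e}v)\bigr) &= \ell y^2 - \eps^{3-2e}\ell v^2.
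\end{align*}
The first two tend to $\ell yz$ and $\ell vy'$. The third tends to $\ell y^2$ if $e=1$, and after rescaling it tends to $\ell v^2$ if $e=2$. Together, these limits span the direct sum of $\Wtr$ and the projection of $\Wres$ to $B\,S_2(U)$. Now apply Remark~\ref{rem:semi}.
\end{proof}

The inductive step is the following. Its first condition says that the residue receives exactly $N(m)-N(m-2) = m^2$ conditions.

\begin{proposition}\label{prop:induction}
Suppose that
\begin{itemize}
 \item[(A)] $4a' = mc+t-h+j$;
 \item[(B)] $r \ge 3$, $c \ge 1$, and $t+h-j \le (w-5)c$;
 \item[(C)] $a'+h \ge m-2$; and
 \item[(D)] $2a'+h-1 \ge \varphi(m-3)$.
\end{itemize}
If $T(m-2)$ and $T(m-3)$ are true, then so is $T(m;a,b)$.
\end{proposition}

\subsection{The choice of parameters}
We now check that the proposition applies to the statements that we need.

\begin{lemma}\label{lem:numbers}
If $m \ge 9$ and $T(m;a,b)$ is critical, then there are $h$, $a'$, $t$, and $j$ as above that satisfy \textup{(A)--(D)}.
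\end{lemma}
\begin{proof}
Let $w$ be the least integer for which
\[
 \tau = 4\rho + b - 2m^2 + (2m-5)w
\]
is nonnegative, so that $0 \le \tau \le 2m-6$. Put $j = \lfloor \tau/3 \rfloor$ and $h = \tau-2j$. Then $j \le h \le (\tau+4)/3$, and $r = w-h$ has the parity of $b$. Put $t = (r-b)/2$ and $a' = a-h-t$. Condition (A) is a rearrangement of $h+2j = \tau$. Conditions (A) and (B) imply that $t$ and $a'$ are nonnegative, so it remains to verify (B)--(D). For $m \in \{9,10,11,13,16,19\}$ they can be read from Table~\ref{tab:small}. Assume from now on that $m$ is none of these values. In particular, $m \ge 12$.

\begin{table}[ht]
\caption{The parameters for small $m$.}\label{tab:small}
\begin{tabular}{c*{12}{r}}
\toprule
$m$    & 9 & 9 & 10 & 10 & 11 & 11 & 13 & 13 & 16 & 16 & 19 & 19 \\
$\rho$ & 19 & 20 & 23 & 24 & 27 & 28 & 36 & 37 & 52 & 53 & 71 & 72 \\
\midrule
$w$    & 7 & 7 & 8 & 7 & 8 & 8 & 10 & 9 & 12 & 12 & 14 & 14 \\
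$j$    & 2 & 3 & 4 & 0 & 1 & 2 & 5 & 0 & 6 & 8 & 8 & 9 \\
$h$    & 2 & 3 & 5 & 1 & 1 & 2 & 6 & 0 & 8 & 9 & 9 & 10 \\
$t$    & 2 & 2 & 1 & 3 & 3 & 3 & 2 & 4 & 2 & 1 & 2 & 2 \\
$a'$   & 5 & 5 & 5 & 8 & 9 & 9 & 10 & 14 & 16 & 16 & 24 & 24 \\
$\lceil\varphi(m-3)\rceil$ & 11 & 11 & 13 & 13 & 16 & 16 & 24 & 24 & 37 & 37 & 53 & 53 \\
\bottomrule
\end{tabular}
\end{table}

Polynomial division gives
\[
 \varphi(m) = g(m) + \frac{5}{8(2m-1)}, \quad\text{where}\quad g(m) = \frac{4m^2+14m+15}{24}.
\]
Since $24g(m)$ is odd and $0 < \varphi(m)-g(m) < 1/24$, we have $|\rho-g(m)|<1$. Put $\delta = 4(\rho-g(m))+b$ and $\theta = w-(4m+3)/6$. Then
\[
 -4 < \delta < 5 \quad\text{and}\quad \tau = (2m-5)\theta+\delta.
\]
As $6\theta$ is an odd integer, the bounds on $\tau$ force $\theta \in \{-\frac16,\frac16,\frac12,\frac56\}$. The value $\frac56$ requires $m \equiv 1 \pmod 3$, and hence $m \ge 22$. Thus $(1-\theta)(2m-8) \ge 6$ in every case, and
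\[
 3r \ge 3w-\tau-4 = (1-\theta)(2m-8)+\tfrac{11}{2}-\delta > 6.
\]
Also, $(2m+1)/3 \le w \le (2m+4)/3$, so $w \ge 9$ and $c \ge 3$. Therefore $t+h-j \le w \le (w-5)c$, which proves (B). Next,
\[
 2a'+h-1 = \rho-w-1 > g(m)-2-\frac{2m+4}{3} = g(m-3)+\frac{4m-37}{12} > \varphi(m-3),
\]
which proves (D). Finally, $\varphi(k) > 2k$ for $k \ge 9$, so (D) gives $2a'+h > 2m-5$. This implies (C).
\end{proof}

Proposition~\ref{prop:induction} and Lemmas~\ref{lem:critical} and~\ref{lem:numbers} leave three base cases.

\begin{corollary}\label{cor:base}
If $T(6)$, $T(7)$, and $T(8)$ are true, then $T(m)$ is true for every $m \ge 6$.
\end{corollary}

\section{The inductive cases: Proof of Proposition~\ref{prop:induction}}
\label{sec:inductive}
Throughout this section, we assume the hypotheses of Proposition~\ref{prop:induction}. We show that, for generic data, the trace has the expected dimension and $\Wres = S_3(U)$.

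\subsection{The trace}
This is where the induction hypothesis enters.

\begin{lemma}\label{lem:trace}
For generic data, $\dim \Wtr = \min\{(2m-5)a'+(m-2)h+j,\ N(m-2)\}$.
\end{lemma}
\begin{proof}
Without the cubics $\ell_kv_k^2$, the trace is $W = W(m-2;a',h)$, whose dimension is given by $T(m-2)$. For $1 \le k \le j$, the image of $W$ in $S_3(L/\C\ell_k)$ is $W(m-3;a',h-1)$. This is the whole space, by (D) and $T(m-3)$. Hence $W+\ell_kS_2(L) = S_3(L)$. Since squares span $S_2(L)$, adding a generic $\ell_kv_k^2$ to a proper subspace of $S_3(L)$ that contains $W$ raises its dimension by one.
\end{proof}

\subsection{The residue}
By semicontinuity, it suffices to prove $\Wres = S_3(U)$ for one choice of the data. All decompositions $U = L \oplus B$ are equivalent under $GL(U)$, so we may choose $L$ and $B$ as well. Write
\begin{equation}\label{eq:decomposition}
 U = A \oplus \C\ell_1 \oplus \dots \oplus \C\ell_h \oplus C,
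\end{equation}
where the $r$ forms $p_i$ and $q_i$ are a basis of $A$, and $\dim C = c$. Let $A' \subset A$ be a generic subspace of codimension two, let $B$ be a complement of $A'$ in $A$, and put
\[
 L = A' \oplus \C\ell_1 \oplus \dots \oplus \C\ell_h \oplus C.
\]
Take the $y_k \in B$ generic and the $v_k \in C$ nonzero. The inner pairs will be chosen last.

We begin inside $A$. Let $G = (S_2(A')+Q)^\perp \subseteq S_2(A)^*$, and for nonzero $y \in B$ let $G_y = G \cap (yA')^\perp$.

\begin{lemma}\label{lem:outer}
The following hold.
\begin{itemize}
 \item[(i)] The space $S_3(A')+QA$ has codimension $t$ in $S_3(A)$.
 \item[(ii)] The space $Q$ maps onto $S_2(A/A')$, and $G_y \cap G_{y'} = 0$ for independent $y, y' \in B$.
 \item[(iii)] We have $\dim G = r-1$ and $\dim G_y = 1$. For generic $y$, the nonzero elements of $G_y$ do not vanish on $y^2$.
\end{itemize}
\end{lemma}
\begin{proof}
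(i) Let $A_i = \langle p_i,q_i\rangle$, and let $A_0 = \langle p_0\rangle$ if $b=1$. Then $QA = \bigoplus_{i,k} p_iA_iA_k$ has dimension $r^2-t$, while $S_3(A')$ has codimension $r^2$. It is therefore enough to find one $A'$ with $QA \cap S_3(A') = 0$. Put $\partial_i = \partial/\partial p_i$, choose distinct scalars $\lambda_i$, and let $A'$ be the common kernel in $A$ of $\sum \partial_i$ and $\sum \lambda_i\partial_i$. Suppose that $f = \sum f_{ik}$, with $f_{ik} \in p_iA_iA_k$, lies in $S_3(A')$. Both derivations annihilate $f$. For $i \ne k$, the components in $A_iA_k$ give
\[
 \partial_if_{ik}+\partial_kf_{ki} = 0 = \lambda_i\partial_if_{ik}+\lambda_k\partial_kf_{ki}.
\]
So $\partial_if_{ik}=0$, and $f_{ik}=0$ because $p_i$ divides it. It follows that $\partial_if_{ii}=0$, so $f_{ii}=0$ too.

(ii) The images of the $r \ge 3$ basis vectors in the plane $A/A'$ are pairwise independent. Hence $p_1^2$, $p_1q_1$, and one further $p_i^2$ span $S_2(A/A')$. An element of $G_y \cap G_{y'}$ vanishes on $A'A+Q = S_2(A)$.

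(iii) Choose $\xi,\eta \in A^*$ vanishing on $A'$, with $\xi(y)=1$, $\eta(y)=0$, and $\eta \ne 0$. Viewed as quadratic forms on $A$, the functionals vanishing on $S_2(A')+yA'$ are the forms $\eta\zeta+\kappa\xi^2$ with $\zeta \in A^*$ and $\kappa \in \C$. Such a form lies in $G_y$ if and only if it satisfies the $r$ equations
\[
 \eta(p_i)\zeta(p_i)+\kappa\,\xi(p_i)^2 = 0, \qquad
 \eta(p_i)\zeta(q_i)+\eta(q_i)\zeta(p_i)+2\kappa\,\xi(p_i)\xi(q_i) = 0.
\]
If no $\eta(p_i)$ is zero, then $\zeta$ is uniquely determined by $\kappa$, which is the value of the form on $y^2$. If $\eta(p_i)=0$, then $\eta$ vanishes on no other basis vector. The equations then say that $\kappa=0$ and that $\zeta$ vanishes on all basis vectors except $q_i$ (except $p_0$, if $i=0$). In both cases $\dim G_y=1$. The $r$ equations are thus independent, so $\dim G = (2r-1)-r$.
\end{proof}

Let $P = W_0^\perp \subseteq S_3(U)^*$. Each $F \in P$ defines a pencil of quadratic forms on $L$, namely $z \mapsto F(yz^2)$ for $y \in B$. The $F$ for which some member of the pencil vanishes form the closed cone
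\[
 \Sigma = \bigcup_{0 \ne y \in B} P_y, \quad\text{where}\quad P_y = P \cap \bigl(yS_2(L)\bigr)^\perp.
\]

\begin{lemma}\label{lem:count}
We have $\dim P = 4a'$ and $\dim \Sigma \le 2a'$. No nonzero $F \in P$ vanishes on $B\,S_2(L)$.
\end{lemma}
\begin{proof}
The spaces $W_0$ and $yS_2(L)$ are homogeneous for the multigrading given by (\ref{eq:decomposition}). So we can compute $P$ and $P_y$ on each summand of $S_3(U)$ separately. The summands not involving $A$ lie in $S_3(L)$. The summand $A\ell_k\ell_l$ lies in $W_0$, because $W_0$ contains $A'\ell_k\ell_l$, $B\ell_k^2$, $y_k\ell_k\ell_l$, and $y_l\ell_k\ell_l$. The remaining summands contribute the following dimensions, where $y$ is assumed not to be proportional to any $y_k$.
\begin{center}
\begin{tabular}{lcc}
\toprule
Summand & $P$ & $P_y$ \\
\midrule
$S_3(A)$ & $t$ & at most $t$ \\
$S_2(A)\,C$ & $(r-1)c$ & $c$ \\
$S_2(A)\,\ell_k$ & $1$ if $k \le j$, and $0$ if $k>j$ & $0$ \\
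$A\,\ell_k\,C$ & $c-1$ & $0$ \\
$A\,S_2(C)$ & $c(c+1)$ & $c(c+1)/2$ \\
\bottomrule
\end{tabular}
\end{center}
The first three rows follow from Lemma~\ref{lem:outer}. Indeed, the spaces in the second row are $G \otimes C^*$ and $G_y \otimes C^*$. In the third row, $P$ contributes $G_{y_k}$, with the extra condition of vanishing on $y_k^2$ if $k>j$. In the last two rows, $A$ may be replaced by $B$, as $F$ vanishes on $S_3(L)$. The conditions defining $P$ in the fourth row are $F(y_k\ell_kC) = F(B\ell_kv_k) = 0$, and in the fifth row there are none.

Adding up the first column and using (A), we get
\[
 \dim P = t+(r-1)c+j+h(c-1)+c(c+1) = mc+t-h+j = 4a'.
\]
The second column adds up to at most $t+c+c(c+1)/2$, and $[y]$ varies in $\P^1$. When $[y] = [y_k]$, only the third and fourth rows for that index $k$ can change, and together they contribute at most $c$. Since $c \ge 1$, we conclude from (B) that
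\[
 2\dim\Sigma \le 2t+4c+c(c+1) = 4a' + (t+h-j)-(w-5)c \le 4a'.
\]

Finally, $S_2(U) = Q+LU$ by Lemma~\ref{lem:outer}~(ii). Using this twice gives $S_3(U) = QU+S_2(L)\,U$, which proves the last claim.
\end{proof}

It remains to add the inner pairs.

\begin{lemma}\label{lem:residue}
For generic inner pairs, $\Wres = S_3(U)$.
\end{lemma}
\begin{proof}
Suppose that $K = \Wres^\perp \subseteq P$ is nonzero for generic inner pairs. By (C), the forms $\ell_1, \dots, \ell_{h+a'}$ span $L$. Every $F \in K$ satisfies
\begin{equation}\label{eq:isotropic}
 F(\ell_i^2B) = 0 \qquad (1 \le i \le h+a').
\end{equation}

\emph{Step 1: each $\ell_i$ is a singular point of a member of the pencil.} More precisely, we claim that
\[
 Y_i = \{y \in B \mid F(\ell_iyL) = 0 \text{ for all } F \in K\}
\]
is nonzero. If $i \le h$, then $y_i \in Y_i$. The inner pairs add $4a'$ generators to $W_0$, which has codimension $4a'$. As $K \ne 0$, these generators are dependent modulo $W_0$. By symmetry, each inner pair takes part in some such relation. Let its contribution be $\ell_i^2y+\ell_iu_iy'$, with $y,y' \in B$ not both zero, and apply Lemma~\ref{lem:relation}. Varying $u_i$ in $L$ shows that $y' \in Y_i$. If $y'=0$, then varying $\ell_i$ shows that $y \in Y_i$.

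\emph{Step 2: $K \subseteq \Sigma$.} If $Y_i+Y_k = B$, then $F(\ell_i\ell_kB)=0$ for all $F \in K$. Call two distinct indices $i$ and $k$ \emph{linked} if $Y_i+Y_k \ne B$, that is, if $Y_i$ and $Y_k$ are the same line. Two crossing indices are never linked, since the $y_k$ are pairwise independent.

If some inner index is linked to another index, then permuting the generic inner pairs shows that the $Y_i$ of all inner indices are one and the same line $\C y$. If no indices are linked, let $y$ be any nonzero element of $B$. In either case, $F(\ell_i\ell_ky)=0$ for all $F \in K$ and all $i \ne k$. By (\ref{eq:isotropic}), the same holds for $i=k$. Since the $\ell_i$ span $L$, we obtain $K \subseteq P_y$.

\emph{Step 3: $K \cap \Sigma = 0$.} By Lemma~\ref{lem:count}, the pencil of a nonzero $F \in \Sigma$ consists of the multiples of one nonzero quadratic form $\gamma_F$ on $L$. We use the same symbol for its bilinear form. If $F \in K$, then $\gamma_F$ vanishes on a spanning set of $L$ by (\ref{eq:isotropic}), so its rank is at least two. In addition, each inner pair satisfies
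\[
 \gamma_F(\ell_i,\ell_i) = \gamma_F(\ell_i,u_i) = 0.
\]
For a form of rank at least two, these two equations have no common factor, so they define a subset of codimension two in $L \times L$. Thus, for each $[F] \in \P(\Sigma)$, the choices of inner pairs with $F \in K$ lie in a set of codimension at least $2a'$. Since $\Sigma$ does not depend on the inner pairs and $\dim\P(\Sigma) < 2a'$, a generic choice lies in none of these sets.

Steps 2 and 3 give $K=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
For generic data, the trace has the dimension given by Lemma~\ref{lem:trace}, and the residue has dimension $m^2$ by Lemma~\ref{lem:residue}. Hence, Lemma~\ref{lem:limit} yields
\[
 \dim W(m;a,b) \ge \min\{(2m-5)a'+(m-2)h+j+m^2,\ N(m)\}.
\]
By (A), the first entry equals $(2m-1)a+mb$.
\end{proof}

\section{The base cases: Proof of Theorem~\ref{thm:main}}
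\label{sec:base}
In all remaining cases, the forms $\ell_i$ can be taken to be variables.

\subsection{At most $n$ pairs}
The first lemma also accounts for the defective cases in degree three.

\begin{lemma}\label{lem:few}
The statement $T(n+1;s,0)$ is true for $s<n$. The space $W(n+1;n,0)$ is a hyperplane in $S_3(U)$ for $n \le 5$, and $T(7;6,0)$ is true.
\end{lemma}
\begin{proof}
Let $x_0, \dots, x_n$ be a basis of $U$, take $\ell_i = x_i$ for $1 \le i \le s$, and work modulo $\bigoplus_{i=1}^s x_i^2U$.

If $s<n$, choose pairwise independent $u_i$ in $Z = \langle x_0, x_{s+1}, \dots, x_n\rangle$. The spaces $x_iu_iZ$ and the cubics $x_ix_ku_i$, with $1 \le k \le s$ and $k \ne i$, are independent in the quotient. They supply the required $sn$ further dimensions.

Let $s=n$. Then $W(n+1;n,0)$ lies in the ideal $(\ell_1, \dots, \ell_n)$, so it is a proper subspace. Choose $u_i = x_0+\lambda_iz$, where $z = x_1+\dots+x_n$ and the $\lambda_i$ are distinct. The generators $x_iu_ix_0$ and $x_iu_ix_k$ eliminate the monomials $x_0^2x_i$ and $x_0x_ix_k$ from the quotient. What remains is $x_0^3$ and the squarefree cubic monomials in $x_1, \dots, x_n$, subject to the relations
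\[
 x_iu_ix_k-x_ku_kx_i = (\lambda_i-\lambda_k)\,x_ix_kz.
\]
So the codimension is at most $1+\binom n3-\operatorname{rank} M$, where $M$ is the inclusion matrix whose rows are the $2$-subsets and whose columns are the $3$-subsets of $\{1,\dots,n\}$.

For $n \le 2$, there are no columns. For $n=3,4$, we have $M^{\mathsf T}M = 2I+J$, where $J$ is the all-ones matrix. For $n \ge 5$, we have $MM^{\mathsf T} = (n-4)I+D^{\mathsf T}D$, where $D$ is the inclusion matrix of $1$-subsets in $2$-subsets. These matrices are positive definite, so $M$ has maximal rank. The codimension is therefore $1$ for $n \le 5$. For $n=6$ it is at most $6$, which gives $\dim W(7;6,0) \ge 78$, as required.
\end{proof}

\subsection{Two further cases}
The last two statements are proved by degenerating to monomials.

\begin{lemma}\label{lem:two}
The spaces $W(7;6,1)$ and $W(8;8,0)$ are equal to $S_3(U)$.
\end{lemma}
\begin{proof}
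Let $x_1, \dots, x_m$ be a basis of $U$, and take the pairs $(x_i,u_i)$ with $u_i = x_{i+1}+\eps v_i$. For $m=8$, the indices run modulo $8$. For $m=7$, we take $1 \le i \le 6$ and use $x_7$ as the single form. The resulting space contains $x_i^2U$ for every variable $x_i$. It also contains
\[
 x_iu_i(x_{i+1}-\eps v_i)-x_ix_{i+1}^2 = -\eps^2x_iv_i^2
 \quad\text{and}\quad
 x_iu_iu_{i+1}-x_ix_{i+1}u_{i+1} = \eps\,x_iv_iu_{i+1},
\]
the latter whenever $u_{i+1}$ is defined. As $\eps \to 0$, we obtain all monomials divisible by a square or by some $x_ix_{i+1}$, together with the cubics $x_iv_i^2$ and $x_ix_{i+2}v_i$. By Remark~\ref{rem:semi}, it suffices that these cubics span the quotient by those monomials.

For $m=8$, the quotient has the basis of $16$ monomials $x_ix_{i+3}x_{i+6}$ and $x_ix_{i+2}x_{i+6}$. The choice $v_i = x_{i+3}+x_{i+6}$ produces exactly these, up to scalars.

For $m=7$, write $ikl$ for $x_ix_kx_l$. The quotient has the basis $135$, $136$, $137$, $146$, $147$, $157$, $246$, $247$, $257$, $357$. The following choice spans it; the entries are given up to scalars.
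\[
\begin{array}{c|cccccc}
 i & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
 v_i & x_5+x_7 & x_5+x_7 & x_1+x_6 & x_1+x_7 & x_3 & x_2+x_4 \\
 x_iv_i^2 & 157 & 257 & 136 & 147 & 0 & 246 \\
 x_ix_{i+2}v_i & 135+137 & 247 & 135 & 146 & 357 &
\end{array}
\qedhere
\]
\end{proof}

\subsection{The proof}
We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
For $m = 6,7,8$, we have $\lfloor\varphi(m)\rfloor = 10, 12, 16$, respectively. By Lemma~\ref{lem:few}, the space $W(6;5,0)$ is a hyperplane, of the expected dimension $55$. A generic cube does not lie in it, so $T(6;5,1)$ is true as well. Lemmas~\ref{lem:few} and~\ref{lem:two} give $T(7;6,0)$, $T(7;6,1)$, $T(8;8,0)$, and $T(8;8,1)$. These are all the critical statements for $m=6,7,8$, so Lemma~\ref{lem:critical} and Corollary~\ref{cor:base} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=2$. The sums of $s$ products of two linear forms are the quadrics of rank at most $2s$. If $2s>n$, then they fill $S_2(U)$. If $2s \le n$, then they form a proper subvariety of dimension
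\[
 2s(n+1)-\binom{2s}{2} = (2n+1)s-2s(s-1).
\]
This is less than expected exactly when $s \ge 2$.

Let $d=3$. For $n \ge 5$, apply Theorem~\ref{thm:cubics} with $b=0$. For $n \le 4$, Lemma~\ref{lem:few} shows that $\sigma_s(\T_{n,3})$ is nondefective for $s<n$ and is a hypersurface for $s=n$. It then fills its ambient space for $s>n$. The hypersurface is defective if and only if $(2n+1)n \ge \binom{n+3}{3}$, which holds for $n=2,3,4$ and fails for $n=1$.

The cases $d \ge 4$ now follow from Theorem~\ref{thm:BCGI}.
\end{proof}

\end{document}
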